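\documentclass[twocolumn,pra]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}

\begin{document}
\title{Two-setting Greenberger-Horne-Zeilinger theorem in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Greenberger-Horne-Zeilinger (GHZ) theorem for $N$ systems of dimension $D$ with only two measurement settings per party. It holds for all $D$ if $N\geq4$, and for all even $D$ and all $D\geq71$ if $N=3$. The known two-setting theorems need more parties than the smallest prime factor $p$ of $D$. Our main idea, illustrated for six parties, is to combine concurrent observables with one measurement in which the local realistic result never occurs. For $N\geq7$, or $N=6$ and odd $D$, the correlations alone certify the $D$-dimensional GHZ state. We also determine exactly when a two-setting contradiction of the conventional kind, with every sum of outcomes fixed modulo $D$, exists. It requires $(2+o(1))\ln p/\ln\ln p$ parties, and this many suffice.
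\end{abstract}
\maketitle

\section{Introduction}

No local hidden variable theory reproduces all predictions of quantum mechanics~\cite{Bell}. Greenberger, Horne, and Zeilinger (GHZ) showed this without any inequality~\cite{GHZ,Mermin}. Three distant observers share three entangled qubits, and each measures $\sigma_x$ or $\sigma_y$. For four choices of settings the parity of the results is certain. By the criterion of Einstein, Podolsky, and Rosen~\cite{EPR}, the results must then exist in advance. Written as bits, they obey $x_1+x_2+x_3\equiv0$ and $x_1+y_2+y_3\equiv y_1+x_2+y_3\equiv y_1+y_2+x_3\equiv1$ modulo 2. Adding these relations gives $0\equiv1$. The argument uses only predictions that hold with certainty, and only two settings per observer, the least possible number.

Much work has gone into keeping both features for larger systems. Let $(N,M,D)$ denote $N$ parties, $M$ settings, and $D$ outcomes. The case $(D+1,2,D)$ was solved in Ref.~\cite{ZK}, and even dimensions were treated in Refs.~\cite{Cerf,Lee,Tang}. Ryu, Lee, \.Zukowski, and Lee~\cite{Ryu} solved $(N,2,D)$ whenever some divisor of $D$ smaller than $N$ does not divide $N$. This requires $N>p$, where $p$ is the smallest prime factor of $D$, so every fixed $N$ leaves out infinitely many dimensions. Later work filled the gaps by adding settings~\cite{Ryu2,Lawrence}. In particular, Lawrence covered all $N\geq3$ and all $D$, but for $N<p$ his number of settings grows with $D$. Gogioso and Zeng~\cite{GZ} extended such arguments to arbitrary finite abelian groups, with the numbers of parties and settings adapted to the equations. The minimal set of measurements was raised as an open problem in Ref.~\cite{Ryu2}.

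Here we show that two settings suffice for all but at most finitely many pairs $(N,D)$ with $N\geq3$. By a GHZ contradiction we mean a list of statements about the outcomes, each true with probability one for its choice of settings, which no assignment of predetermined outcomes satisfies. This is also called strong nonlocality~\cite{AB}. We obtain three results.

(i) The generalized GHZ state gives an $(N,2,D)$ contradiction for all $N\geq4$ and $D\geq2$, and for $N=3$ if $D$ is even or $D\geq71$.

(ii) For $N\geq7$, or $N=6$ and odd $D$, every quantum system that satisfies our statements contains the $N$-partite $D$-dimensional GHZ state.

(iii) Call a contradiction \emph{linear} if each statement fixes the sum of the outcomes modulo $D$, as in Refs.~\cite{ZK,Lee,Ryu,Ryu2,Lawrence}. A linear $(N,2,D)$ contradiction exists if and only if some prime factor of $D$ divides the determinant of a nonsingular $N\times N$ matrix of zeros and ones.

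By (iii), linear statements alone cannot give (i). We begin with six qudits, where a single nonlinear statement is enough.

\section{Concurrent observables}

Let $\omega=e^{2\pi i/D}$, and let the parties share
\begin{equation}
\ket{\psi}=\frac{1}{\sqrt D}\sum_{n=0}^{D-1}\ket{n}^{\otimes N}.
\end{equation}
As in Refs.~\cite{Lee,Ryu}, local observables are obtained by applying phase shifters to $\hat X=\sum_n\ket{n}\bra{n+1}$, with indices modulo $D$. For a function $g(n)$ of modulus one, let $\hat X[g]$ have eigenvalue $\omega^m$ on the vector $D^{-1/2}\sum_n g(n)\omega^{mn}\ket{n}$. We call $m$ the outcome. Note that $\hat X[1]=\hat X$.

Suppose that party $k$ measures $\hat X[g_k]$, and put $G=\prod_kg_k$. The amplitude of a list of outcomes depends only on their sum $\sigma$ modulo $D$. Each sum arises from $D^{N-1}$ lists, so
\begin{equation}
P(\sigma)=\Big|\frac1D\sum_{n=0}^{D-1}G(n)\,\omega^{\sigma n}\Big|^2. \label{prob}
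\end{equation}
If $G(n)=\omega^{-bn}$, then $\sigma\equiv b$ with certainty. Composite observables of this kind have the common eigenstate $\ket\psi$, although they need not commute. They are called concurrent~\cite{Lee}.

Earlier constructions took $g(n)=\omega^{\alpha n}$. We use instead a function with the two properties
\begin{align}
&g(n)^6=\omega^{-n}, \label{g1}\\
&\sum_n g(n)\,\omega^{\sigma n}=0\quad\text{if }\gcd(6\sigma-1,D)>1. \label{g2}
\end{align}
Such a function exists for every $D$. The reason is that, for every prime $q\geq5$, there are sixth roots of unity $\zeta_q(0),\dots,\zeta_q(q-1)$ with zero sum. One takes the three cube roots of unity and $(q-3)/2$ pairs $1,-1$. This is a simple instance of the vanishing sums studied in Ref.~\cite{LL}.

To construct $g$, write $D=D_0D_1$, where $D_0$ has no prime factors other than 2 and 3, and $\gcd(D_1,6)=1$. Choose $t$ with $6t\equiv1\pmod{D_1}$. Then $\omega^{(6t-1)n}$ depends only on $n$ modulo $D_0$. Let $g_0(n)$ be a sixth root of it that also depends only on $n$ modulo $D_0$. For each prime power $q^e$ that exactly divides $D_1$, let $n_q=\lfloor(n\bmod q^e)/q^{e-1}\rfloor$. Set
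\begin{equation}
g(n)=g_0(n)\,\omega^{-tn}\prod_{q|D_1}\zeta_q(n_q).
\end{equation}
Equation~(\ref{g1}) is immediate.

Now let a prime $q$ divide both $D$ and $6\sigma-1$. Then $q\geq5$ and $\sigma\equiv t\pmod q$. The shift $n\to n+D/q$ leaves $g_0(n)$, $\omega^{(\sigma-t)n}$, and all $n_{q'}$ with $q'\neq q$ unchanged. Repeating it takes $n_q$ once through all its $q$ values. The sum in Eq.~(\ref{g2}) therefore splits into groups of $q$ terms, each proportional to $\sum_j\zeta_q(j)=0$.

\section{Two-setting GHZ theorem}

Each party chooses between two settings, $X$ and $Y$. A \emph{context} is the set $T$ of parties who choose $Y$, and $\sigma_T$ is the sum of all $N$ outcomes in that context. Congruences are modulo $D$ unless stated otherwise.

\subsection{Six-qudit system}

Let party $k$ measure $\hat X$ or $\hat Y_k=\hat X[g^{\mu_k}]$, where
\begin{equation}
(\mu_1,\dots,\mu_6)=(1,1,-1,-1,2,2).
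\end{equation}
In context $T$ the function $G$ is $g$ raised to the power $\sum_{k\in T}\mu_k$. This power is zero for the empty context and for the five contexts
\[
\{1,3\},\ \{2,3\},\ \{1,4\},\ \{3,4,5\},\ \{3,4,6\},
\]
which we call \emph{links}. It is six for $C=\{1,2,5,6\}$ and one for $\{1\}$. By Eqs.~(\ref{prob})--(\ref{g2}), the following statements hold with certainty:
\begin{align}
&\sigma_\emptyset\equiv0,\qquad \sigma_T\equiv0\ \text{ for every link }T, \label{s1}\\
&\sigma_C\equiv1, \label{s2}\\
&\gcd(6\sigma_{\{1\}}-1,D)=1. \label{s3}
\end{align}

Suppose that the outcomes have predetermined values $x_k$ and $y_k$, and put $u_k=y_k-x_k$. Since $\sum_kx_k\equiv0$, we have $\sigma_T\equiv\sum_{k\in T}u_k$. The links give, in turn, $u_3\equiv-u_1$, $u_2\equiv u_1$, $u_4\equiv-u_1$, and $u_5\equiv u_6\equiv2u_1$. In short,
\begin{equation}
u_k\equiv\mu_ku_1. \label{elim}
\end{equation}
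Equation~(\ref{s2}) now reads $6u_1\equiv1$, while $\sigma_{\{1\}}\equiv u_1$. Local realism thus predicts that $6\sigma_{\{1\}}-1$ is always a multiple of $D$. According to Eq.~(\ref{s3}) it is always coprime to $D$. This is a contradiction for every $D\geq2$.

A final context without a sharp sum also appears in the $(D,2,D)$ test of Kaszlikowski and \.Zukowski~\cite{KZ}. That test is probabilistic. Here Eq.~(\ref{g2}) makes the local realistic prediction fail in every run.

\subsection{Extending to $N$ qudits}

For $N\geq7$ take $C=\{1,\dots,6\}$. The links are the pairs $\{1,7\},\dots,\{5,7\}$, together with the consecutive pairs in the sequence
\[
j,\,8,\,9,\,\dots,\,N,\,6,
\]
where $j=7$ for odd $N$ and $j=5$ for even $N$. For $N=7$ the sequence is just $7,6$. The links form a tree on the $N$ parties.

Put $\mu_1=\dots=\mu_6=1$, $\mu_7=-1$, and $\mu_k=(-1)^{N-k+1}$ for $k\geq8$. The two ends of every link have opposite signs, and $\sum_{k\in C}\mu_k=6$. With $\hat Y_k=\hat X[g^{\mu_k}]$, statements (\ref{s1})--(\ref{s3}) therefore hold again. Since the tree is connected, the links imply Eq.~(\ref{elim}), and the contradiction follows as before.

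We conclude that \emph{for every $N\geq6$ and every $D\geq2$, the state $\ket\psi$ gives a two-setting GHZ contradiction with $N+2$ contexts.} For $D=101$, for example, six parties suffice, whereas Ref.~\cite{Ryu} needs 102.

\subsection{Genuinely $N$-partite $D$-dimensional case}

In Refs.~\cite{Cerf,Lee,Ryu} a contradiction is called genuine if two conditions hold. No proper subset of the parties may exhibit it, and the observables of each party must be \emph{irreducible}, that is, not simultaneously block diagonalizable. The first condition holds whenever the state is $\ket\psi$, because discarding a qudit leaves a fully separable state.

The second condition concerns one particular realization, and smaller systems may still satisfy the same statements. For instance, the four-party equations of Ref.~\cite{Ryu} with $D=6$ have the classical solution $x_k=0$, $y_k=1$ modulo 2. They can therefore be satisfied with qutrits, which supply the outcomes modulo 3. We prove two stronger properties.

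First, \emph{every party needs both settings}. Restrict party $k$ to one setting, and keep only the contexts in which it uses that setting. The zero assignment satisfies every statement except Eq.~(\ref{s2}), so we may assume that $C$ is kept. Set all values to zero except the following.

If $k\in C$, all the remaining contexts contain $k$. Set $y_j=1$ for one other $j\in C$; no link contains two members of $C$. If $k\notin C$, none of the remaining contexts contains $k$. For $N=6$ set $y_5=1$. For $k=7$ set $y_2=1$. For $k\geq8$ set $y_j=\mu_j$ for $j=k+1,\dots,N$ and for $j=6$. In each case all the remaining statements are satisfied.

Second, \emph{the statements certify the state}. Let $N\geq7$, or let $N=6$ and $D$ be odd. Consider any state and any $D$-outcome measurements that satisfy Eqs.~(\ref{s1})--(\ref{s3}). We purify the state with a system on which nobody acts, and make the measurements projective by local Naimark dilations. This gives a vector $\ket\phi$ and unitary observables with $X_k^D=Y_k^D=1$. The proof has four steps.

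\emph{Step 1: commuting operators.} Put $\mathbf X=\bigotimes_kX_k$ and $U_k=Y_kX_k^{-1}$. Then $\mathbf X\ket\phi=\ket\phi$, and a statement $\sigma_T\equiv b$ becomes
\begin{equation}
\prod_{k\in T}U_k\ket\phi=\omega^b\ket\phi. \label{U}
\end{equation}
The $U_k$ act on different systems, so these relations can be multiplied and divided. Equation~(\ref{elim}) was obtained by adding and subtracting links. The same elimination gives $U_k\ket\phi=U_1^{\mu_k}\ket\phi$, and Eq.~(\ref{s2}) then gives $U_1^6\ket\phi=\omega\ket\phi$.

Let $S_k$ be the support of the reduced state of party $k$. An operator of that party annihilates $\ket\phi$ exactly when it vanishes on $S_k$. Each of $X_k^{\pm1}$ and $U_k^{\pm1}$ acts on $\ket\phi$ like an operator of the other parties, and hence preserves $S_k$. From now on we restrict all operators to these supports.

Define $U_{k,n}=X_k^nU_kX_k^{-n}=\mathbf X^nU_k\mathbf X^{-n}$ and $W_n=U_{1,n}$. Then
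\begin{equation}
U_{k,n}\ket\phi=W_n^{\mu_k}\ket\phi,\qquad W_n^6=\omega. \label{copy}
\end{equation}
Since $\mu_2=1$ and $\mu_3=\pm1$, we have $W_m\ket\phi=U_{2,m}\ket\phi$ and $W_n\ket\phi=U_{3,n}^{\mu_3}\ket\phi$. Operators of different parties commute, so
\[
W_nW_m\ket\phi=U_{2,m}U_{3,n}^{\mu_3}\ket\phi=W_mW_n\ket\phi.
\]
Thus the $W_n$ commute. They have finitely many joint eigenvalues $w=(w_0,\dots,w_{D-1})$, with projectors $E(w)$. Moreover,
\begin{equation}
Y_1^j=W_0W_1\cdots W_{j-1}X_1^j, \label{power}
\end{equation}
and taking $j=D$ shows that $\prod_nw_n=1$.

\emph{Step 2: no joint eigenvalue is periodic.} Put $\nu=1$ for $N\geq7$ and $\nu=2$ for $N=6$, so that every $\mu_k$ divides $\nu$. We claim that no nonzero cyclic shift fixes the sequence $(w_n^\nu)$. Otherwise the sequence has period $d=D/q$ for some prime $q$ dividing $D$. Put $\eta=e^{2\pi i/q}$ and
\[
c_l=w_{ld}w_{ld+1}\cdots w_{ld+d-1},\qquad 0\leq l<q.
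\]
Then $c_l^6=\eta$, $\prod_lc_l=1$, and $c_l^\nu=c_0^\nu$.

If $\nu=1$, put $c=c_0$. If $\nu=2$, then $q$ is odd and $c_0^q=\pm1$, and we choose $c=\pm c_0$ with $c^q=1$. In both cases
\[
c_l=\epsilon_lc,\qquad \epsilon_l=\pm1,\qquad c^q=1,\qquad c^6=\eta.
\]
The last two equations are incompatible for $q=2$ and $q=3$. For $q\geq5$ they give $c=\eta^t$ with $6t\equiv1\pmod q$.

Let $O=U_1\mathbf X$ be the composite observable of context $\{1\}$. The operator $\sum_{l=0}^{q-1}\eta^{-tl}O^{ld}$ is $q$ times the projector onto outcomes with $\sigma_{\{1\}}\equiv t\pmod q$. By Eq.~(\ref{s3}) it annihilates $\ket\phi$. By Eq.~(\ref{power}), $O^j\ket\phi=W_0\cdots W_{j-1}\ket\phi$. Applying $E(w)$, which does not annihilate $\ket\phi$, we find
\[
0=\sum_{l=0}^{q-1}\eta^{-tl}c_0\cdots c_{l-1}=\sum_{l=0}^{q-1}\epsilon_0\cdots\epsilon_{l-1}.
\]
An odd number of signs cannot sum to zero, so the claim follows.

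\emph{Step 3: a shared label.} The operators $R_{k,n}=U_{k,n}^{\nu/\mu_k}$ satisfy $R_{k,n}\ket\phi=W_n^\nu\ket\phi$. Because the $W_n$ commute, any polynomial in the $R_{k,n}$ of one party acts on $\ket\phi$ like the same polynomial in the $W_n^\nu$. Hence the $R_{k,n}$ commute and have the same joint eigenvalues $r=(w_n^\nu)$ for every $k$. Their joint eigenprojectors $E_k(r)$ give vectors $E_k(r)\ket\phi$ that do not depend on $k$.

Conjugation by $X_k$ shifts $r$ cyclically. By Step 2, every orbit of this shift has exactly $D$ elements. Choose one $r$ from each orbit, and let $\Pi_k$ be the sum of the corresponding $E_k(r)$. The $D$ projectors $\Pi_k(n)=X_k^{-n}\Pi_kX_k^n$ are orthogonal and sum to the identity. The vector $\Pi_k(n)\ket\phi=\mathbf X^{-n}\Pi_k\ket\phi$ does not depend on $k$.

\emph{Step 4: extraction.} The maps
\[
\Phi_k\ket\xi=\sum_n\ket n\otimes X_k^n\Pi_k(n)\ket\xi
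\]
are local isometries. The vector $\prod_k\Pi_k(n_k)\ket\phi$ vanishes unless all $n_k$ are equal, and $\mathbf X^n\Pi_1(n)\ket\phi=\Pi_1\ket\phi$. Therefore
\begin{equation}
\bigotimes_k\Phi_k\ket\phi=\ket\psi\otimes\sqrt D\,\Pi_1\ket\phi.
\end{equation}

This proves result (ii): \emph{up to local isometries, every realization is $\ket\psi$ together with an uncorrelated auxiliary state.} In particular, every local system has dimension at least $D$. For our own observables, the $\Pi_k(n)$ are $D$ nonzero projectors on $\mathbb C^D$ and so have rank one. They are polynomials in $\hat X$ and $\hat Y_k$, and $\hat X$ permutes them cyclically. Hence $\hat X$ and $\hat Y_k$ are irreducible.

Such certification is known for the qubit paradox~\cite{Colbeck}. For general $D$, Sarkar and Augusiak~\cite{SA} certified $\ket\psi$ with two settings from the maximal violation of a Bell inequality. The proof above uses only predictions that hold with certainty.

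\subsection{Fewer parties}

A sum of $D$ roots of unity whose orders are powers of a prime $q$ can vanish only if $q$ divides $D$~\cite{LL}. This is why we used sixth roots, and why fewer parties call for other methods. In the remaining cases we establish genuineness only in the sense of Ref.~\cite{Ryu}.

We use a simple test: two nondegenerate observables are irreducible if one eigenvector of either has nonzero overlap with every eigenvector of the other. Indeed, a common invariant subspace is spanned by a part of each eigenbasis. It or its orthogonal complement contains the special vector, and hence the whole of the other basis.

Even $D$ is covered for all $N\geq3$ by the argument of Ref.~\cite{Lee}. With $\hat Y=\hat X[\omega^{n/2}]$, one has $\sigma_\emptyset\equiv0$ and $\sigma_T\equiv-1$ whenever $|T|=2$. Local realism requires $2(u_1+u_2+u_3)\equiv-3$, which is impossible. All overlaps between the two bases are nonzero.

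For odd $D$ we need the qubit vectors
\[
\ket{s;a}=\frac{e^{-i\varphi/2}\ket0+e^{i\varphi/2}\ket1}{\sqrt2},\qquad\varphi=\frac{s\pi}{2}-a\pi,
\]
where $s\in\{0,1\}$ labels the setting ($X$ or $Y$) and $a$ is a bit. The overlap of a product of $N$ such vectors with $\ket0^{\otimes N}+\ket1^{\otimes N}$ is
\begin{equation}
2^{1-N/2}\cos\Big(\frac12\sum_k\varphi_k\Big). \label{qubit}
\end{equation}
The bits thus have an even sum if $T=\emptyset$ and an odd sum if $|T|=2$. We write $B(s,a)=\ket{s;a}\otimes\mathbb C^m$.

Let $N\geq4$ and $D=3+2m$. Split the computational basis so that $\mathbb C^D=\mathbb C^3\oplus(\mathbb C^2\otimes\mathbb C^m)$. On the qutrit we use the observables $\hat X$ and $\hat X[e^{2\pi in/9}]$ of Ref.~\cite{Ryu}.

For setting $X$, take the first qutrit eigenbasis together with bases of $B(0,0)$ and $B(0,1)$. An outcome identifies a summand and a label, which is a trit or a bit. For setting $Y$, label $a=0,1$ corresponds to the span of $B(1,a)$ and the $a$th eigenvector of the second qutrit observable. Label 2 corresponds to the last eigenvector. Choose an orthonormal basis in each of these three spaces. Every $X$ eigenvector has a nonzero projection on the space with label 0. A generic vector of that space overlaps all of them, so we can make the observables irreducible.

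Use all contexts with $|T|=0$, 2, or 3. In the empty context all parties find the same summand, so predetermined values single out one summand. In each of our contexts somebody measures $X$, which projects the state onto the GHZ state of the summand found. For the qubit summand, the contexts $\emptyset$, $\{1,2\}$, $\{1,3\}$, $\{2,3\}$ give the usual parity contradiction. For the qutrit summand, the labels sum to 0 modulo 3 if $T=\emptyset$ and to $-1$ if $|T|=3$. The four triples in $\{1,2,3,4\}$ then give $0\equiv-4\pmod3$. Both possibilities are excluded, which proves result (i) for $N\geq4$.

\subsection{Three-qudit system}

It remains to treat $N=3$ and $D=2m+1$ with $m\geq35$. Write $\mathbb C^D=\mathbb C\ket*\oplus(\mathbb C^2\otimes\mathbb C^m)$, so that
\[
\sqrt D\ket\psi=\ket{{*}{*}{*}}+(\ket{000}+\ket{111})\otimes\sum_{j=1}^m\ket{jjj}.
\]
The qubit paradox will force any predetermined values into the unpaired level $\ket*$, where interference will exclude them.

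Let Alice, Bob, and Charlie have settings $\alpha,\beta,\gamma\in\{0,1\}$. Each basis vector will lie in one of the following spaces, which assigns a bit to it. For Alice and Charlie with setting $s$, bit 0 corresponds to $\mathbb C\ket*\oplus B(s,0)$ and bit 1 to $B(s,1)$. For Bob with setting 1, bit 0 corresponds to $B(1,0)$ and bit 1 to $\mathbb C\ket*\oplus B(1,1)$. For Bob with setting 0, bit $a$ corresponds to $B(0,a)$, and $\ket*$ is a separate outcome with no bit.

For the settings $(\alpha,\beta,\gamma)=(1,1,0)$ and $(0,1,1)$, the bits always have an odd sum. This follows from Eq.~(\ref{qubit}) and from the fact that $\ket{{*}{*}{*}}$ carries the bits $0,1,0$. For $(0,0,0)$ and $(1,0,1)$, the sum is even and odd, respectively, unless Bob obtains $*$. These four parities are inconsistent. Bob's predetermined outcome for setting 0 must therefore be $*$. It follows that the predetermined outcomes of Alice and Charlie, for both settings, correspond to vectors that overlap $\ket*$.

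We now specify the bases. Divide the coordinates of $\mathbb C^m$ into twelve pairs $h=1,\dots,12$, eleven single coordinates with unit vectors $f_1,\dots,f_{11}$, and $m-35$ spare coordinates. In the real plane of pair $h$, put $e_h=(1,1)/\sqrt2$ and $e_h'=(1,-1)/\sqrt2$. Let $v_h^\alpha$ and $w_h^\gamma$ be the unit vectors of that plane at the angles
\[
\frac\pi4-\frac\theta2+\frac{\alpha\pi}2\quad\text{and}\quad\frac\pi4+\frac\theta2-\frac{\gamma\pi}2,
\]
where $\theta=\arccos\sqrt{2/3}$.

Consider the overlap of $\sqrt D\ket\psi$ with the product of $\ket{\alpha;0}v_h^\alpha$, $\ket{1;1}e_h$, and $\ket{\gamma;0}w_h^\gamma$. For $\alpha+\gamma=0,1,2$, the qubit factor (\ref{qubit}) is $1/2$, $1/\sqrt2$, $1/2$. The other factor is $v_h^\alpha\cdot w_h^\gamma/\sqrt2$, which equals $1/\sqrt3$, $1/\sqrt6$, $-1/\sqrt3$. The overlap is thus
\begin{equation}
(-1)^{\alpha\gamma}/\sqrt{12}. \label{PR}
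\end{equation}
If $e_h$ is replaced by $e_h'$, the overlap vanishes for $\alpha=\gamma=0$, because the two angles then add up to $\pi/2$.

For setting $\alpha$, Alice uses the orthonormal vectors $\ket{s_0}=\ket*$, $\ket{s_h}=\ket{\alpha;0}v_h^\alpha$ for $1\leq h\leq12$, and $\ket{s_{12+i}}=\ket{\alpha;0}f_i$ for $i=1,2,3$. Her basis includes the sixteen \emph{marked} vectors
\[
\ket a=\frac14\sum_{h=0}^{15}(-1)^{a\cdot h}\ket{s_h},\qquad a\in\{0,1\}^4,
\]
where $h$ is read as a string of four bits. Charlie's marked vectors $\ket c$ are defined in the same way from $w_h^\gamma$ and $f_4,f_5,f_6$. All their other basis vectors are orthogonal to $\ket*$. Their predetermined outcomes $a_0,a_1,c_0,c_1$ are therefore marked.

For Bob, choose an orthonormal basis $\ket{p_1},\dots,\ket{p_{12}}$ of the span of $\ket*$ and the eleven vectors $\ket{1;1}f_i$, such that $\langle p_h\ket*=1/\sqrt{12}$ for all $h$. In setting 1, his basis vectors with bit 1 are
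\[
\ket{h,\pm}=\frac{\ket{p_h}\pm\ket{1;1}e_h}{\sqrt2},\qquad\ket{1;1}e_h',
\]
and $\ket{1;1}$ times each spare coordinate vector.

None of Bob's outcomes for setting 1 can be the predetermined one. Marked outcomes carry bit 0, so an outcome with bit 0 violates the odd parity for the settings $(0,1,1)$. A spare coordinate has zero amplitude together with any two marked vectors. So has $\ket{1;1}e_h'$ for the settings $(0,1,0)$.

This leaves $\ket{h,\pm}$. The coordinates $f_i$ contribute nothing, since Alice and Charlie use different ones. By Eq.~(\ref{PR}), the amplitude of the outcomes $a$, $(h,\pm)$, $c$ is
\begin{equation}
\frac{1\pm(-1)^{(a+c)\cdot h+\alpha\gamma}}{16\sqrt{24D}}.
\end{equation}
Hence $(a_\alpha+c_\gamma)\cdot h+\alpha\gamma$ must have the same parity for all four pairs $(\alpha,\gamma)$. These are the relations of a Popescu-Rohrlich box~\cite{PR}, and adding them gives $1\equiv0\pmod2$. No predetermined values exist.

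The bases can be completed arbitrarily within the spaces listed above. For each party, every basis vector of setting 1 has a nonzero projection on $B(0,1)$. Including a generic vector of $B(0,1)$ in the basis of setting 0 therefore makes the observables irreducible. This completes the proof of result (i).

\subsection{Linear contradictions}

We finally determine what can be achieved with statements $\sigma_T\equiv b_T$ alone. Arbitrary states and arbitrary $D$-outcome measurements are allowed.

Suppose first that $A$ is a nonsingular $N\times N$ matrix of zeros and ones, and that a prime $q$ divides both $\det A$ and $D$. Regard the rows of $A$ as indicator vectors $a_T$ of contexts. Choose an integer vector $b$ outside the column space of $A$ modulo $q$. Put $\alpha=-A^{-1}b$, and let party $k$ measure $\hat X$ or $\hat X[\omega^{\alpha_kn}]$ on $\ket\psi$. Equation~(\ref{prob}) gives $\sigma_\emptyset\equiv0$ and $\sigma_T\equiv b_T$. Predetermined values would satisfy $Au\equiv b$, which fails already modulo $q$. The underlying mechanism, equations solvable in phases but not in outcomes, is that of Ref.~\cite{GZ} and, for $D=2$, of Ref.~\cite{Watts}.

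Conversely, suppose that some quantum system satisfies a family of statements $\sigma_T\equiv b_T$. After renaming settings and shifting the outcomes of one party, we may assume that $\sigma_\emptyset\equiv0$ is among them. Equation~(\ref{U}) then holds for each statement, with commuting $U_k$. Consequently, for integers $\lambda_T$,
\begin{equation}
\sum_T\lambda_Ta_T=0\quad\Longrightarrow\quad\sum_T\lambda_Tb_T\equiv0. \label{rel}
\end{equation}

In the matrix with rows $a_T$, take a nonsingular square submatrix of maximal order, and call its determinant $\Delta$. Assume that $\gcd(\Delta,D)=1$. Then the equations $a_T\cdot u\equiv b_T$ for the selected rows have an integer solution $u$. For any other row, Cramer's rule expresses $\Delta a_T$ as an integer combination of the selected rows. Equation~(\ref{rel}) gives $\Delta(a_T\cdot u-b_T)\equiv0$, so this equation holds too. Thus $x_k=0$, $y_k=u_k$ satisfies every statement.

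A contradiction therefore requires $\gcd(\Delta,D)>1$. Adding an identity block enlarges the submatrix to order $N$ without changing $\Delta$. This proves result (iii).

Let $N_{\rm lin}(D)$ be the smallest number of parties for a linear two-setting contradiction. Such contradictions exist for all larger $N$ as well, and for no smaller one. Hadamard's bound for matrices of zeros and ones shows that they require
\[
p\leq2^{-N}(N+1)^{(N+1)/2}.
\]
In the other direction, Theorem 5.2 of Ref.~\cite{Det} states that every positive integer $m$ is the absolute value of the determinant of such a matrix of order at most $R+O(R^{0.525})$, where $R\geq4$ solves $R^{R/2}2^{-R}=m$. Taking $m=p$, we obtain
\begin{equation}
N_{\rm lin}(D)=(2+o(1))\frac{\ln p}{\ln\ln p}\qquad(p\to\infty).
\end{equation}

The tabulated determinants of small matrices~\cite{OEIS} give $N_{\rm lin}=3,4,5,6$ for $p=2,3,5,7$, and $N_{\rm lin}=7$ for $p=11,13,17$. Even among linear contradictions, the requirement $N\geq p+1$ of Ref.~\cite{Ryu} is thus not optimal. Since $N_{\rm lin}$ is unbounded, some nonlinear statement is unavoidable if a fixed number of parties is to cover all dimensions.

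\section{Summary}

We have obtained two-setting GHZ contradictions for the generalized GHZ state of any $N\geq4$ qudits, and of three qudits with $D$ even or $D\geq71$. For $N\geq7$, and for $N=6$ with odd $D$, they certify the state without assumptions on the devices. For the conventional linear contradictions we have found a necessary and sufficient condition, and the asymptotically exact number of parties. The 34 cases with $N=3$ and odd $D\leq69$ remain undecided. We also do not know whether predictions that hold with certainty can certify the state in every dimension with two settings and fewer parties.

\end{document}
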